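\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{theo}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\numberwithin{equation}{section}
\parskip=\medskipamount

\newcommand{\C}{{\mathbb C}}
\newcommand{\bH}{{\mathbb H}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\af}{{\mathfrak a}}
\newcommand{\gf}{{\mathfrak g}}
\newcommand{\hf}{{\mathfrak h}}
\newcommand{\kf}{{\mathfrak k}}
\newcommand{\pf}{{\mathfrak p}}
\newcommand{\sfr}{{\mathfrak s}}
\newcommand{\tf}{{\mathfrak t}}
\newcommand{\bG}{{\mathbf G}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\bs}{\backslash}
\newcommand{\wt}{\widetilde}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hom}{\operatorname{Hom}}
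\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\PSO}{\operatorname{PSO}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\Sp}{\operatorname{Sp}}

\begin{document}

\title[Acyclic orthogonal representations]
{On the existence of acyclic orthogonal representations for compact locally
symmetric manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Acyclic representation, locally symmetric manifold, analytic torsion}
\subjclass[2020]{Primary: 58J52, Secondary: 22E40, 11F75}

\begin{abstract}
Fried's formula expresses the analytic torsion of a closed locally symmetric
manifold through its closed geodesics. It requires an acyclic orthogonal
representation of the fundamental group. We prove that, outside an explicit list
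of geometries, such a representation exists if and only if the Euler
characteristic vanishes. For the geometries in the list we construct one on every
arithmetic manifold whose field of definition has more than one archimedean
place. This includes all arithmetic hyperbolic manifolds of odd dimension
$d\ge5$ which are not defined over $\Q$. For irreducible spaces of fundamental
rank one, the resulting torsions are algebraic and take infinitely many values.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $X$ be a closed locally symmetric manifold of non-compact type and of
dimension $d$. Write its universal covering as $\wt X=G/K$, where $G$ is the
identity component of the isometry group and $K$ is a maximal compact subgroup.
The group $\Gamma:=\pi_1(X)\cap G$ has finite index in $\pi_1(X)$ and is a torsion
free cocompact lattice in $G$. All representations in this paper are non-zero and
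of finite dimension. A representation $\chi$ of $\pi_1(X)$ defines a flat bundle
$F_\chi\to X$, and $\chi$ is {\it acyclic} if $H^\ast(X,F_\chi)=0$. We call $\chi$
{\it stably acyclic} if its restriction to every subgroup of finite index is
acyclic.

To an acyclic orthogonal or unitary representation $\chi$, Ray and Singer
\cite{RS} attached the analytic torsion $T(X,\chi)>0$, given by
\begin{equation}\label{def-tor}
\log T(X,\chi)=\frac12\sum_{p=0}^d(-1)^p\,p\,\zeta_p'(0;\chi).
\end{equation}
Here $\zeta_p(s;\chi)$ is the zeta function of the Laplacian on $F_\chi$-valued
$p$-forms. For oriented hyperbolic manifolds of odd dimension, Fried \cite{Fr}
showed that the Ruelle zeta function
\[
R(s,\chi)=\prod_{\gamma}\det\bigl(\Id-\chi(\gamma)e^{-s\ell(\gamma)}\bigr),
\]
where $\gamma$ runs over the prime closed geodesics, satisfies
\begin{equation}\label{fried}
R(0,\chi)=T(X,\chi)^2.
\end{equation}
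Moscovici and Stanton \cite{MS} and Shen \cite{Sh} extended this formula to
locally symmetric manifolds of any rank.

These theorems take the acyclic representation as given. There is one evident
obstruction to its existence. If $e(X)$ is the Euler characteristic, then
\begin{equation}\label{euler}
\sum_{p=0}^d(-1)^p\dim H^p(X,F_\chi)=e(X)\dim\chi,
\end{equation}
so $e(X)$ has to vanish. By Hirzebruch's proportionality principle, $e(X)=0$ if
and only if the fundamental rank $\delta(G):=\rk_\C G-\rk_\C K$ is positive. The
question is whether this condition is also sufficient.

For $d=3$ the answer is yes, by a theorem of Friedl and Nagel \cite{FN}. They pass
to a finite covering which fibres over the circle, twist by a suitable character
of the base, and induce. By Fisher's theorem \cite[Theorem A]{Fi}, the same
argument works for odd-dimensional hyperbolic manifolds whose fundamental group is
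virtually RFRS. In view of \cite{BHW}, this covers the arithmetic hyperbolic
manifolds of simplest type. The method needs a finite covering with positive first
Betti number. Irreducible lattices of higher rank have no such covering \cite{Ma},
and for the hyperbolic $7$-manifolds defined by triality no congruence covering has
this property \cite{BC}. For these manifolds, and for the hyperbolic manifolds of
dimension $d\ge5$ defined by skew-Hermitian forms over quaternion division
algebras, we know of no general existence result in the literature.

In this paper we give a construction which does not use the first Betti number.
It answers the question completely unless $\wt X$ has one of the following spaces
as an irreducible factor:
\begin{equation}\label{list}
\begin{gathered}
\bH^{2n-1},\quad \SL(n+1,\R)/\SO(n+1),\quad \SL(n,\C)/\SU(n),\\
\SU^\ast(2n)/\Sp(n)\quad(n\ge2),\qquad E_{6(-26)}/F_4.
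\end{gathered}
\end{equation}
Here $\bH^m$ denotes real hyperbolic space. Our main result reads as follows.

\begin{theo}\label{theo-main}
Assume that no irreducible factor of $\wt X$ belongs to the list \eqref{list}. Then
$\pi_1(X)$ has an acyclic orthogonal representation if and only if $e(X)=0$. If
$e(X)=0$, there is a stably acyclic orthogonal representation whose dimension is
bounded by a constant depending only on $\wt X$.
\end{theo}

For example, the theorem provides acyclic orthogonal representations for every
closed manifold modelled on $\SO_0(p,q)/(\SO(p)\times\SO(q))$ with $p\ge5$ and
$q\ge3$ both odd.

To describe the construction, let $\sigma$ be a field automorphism of $\C$, not
necessarily continuous. For a complex representation $\eta$, let $\eta^\sigma$ be
obtained by applying $\sigma$ to the matrix entries of $\eta$. We consider the
following condition on $\Gamma$.
\begin{enumerate}
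\item[(C)] There exist a simple factor $G_0$ of $G$ with $\delta(G_0)>0$, a simple
ideal $\sfr$ of the complexified Lie algebra of $G_0$, and $\sigma\in\Aut(\C)$ such
that $(\Ad_\sfr)^\sigma$ has bounded image, where $\Ad_\sfr$ is the adjoint
representation of $\Gamma$ on $\sfr$.
\end{enumerate}
Under this condition, the conjugates of certain representations of $G$ become
unitary on $\Gamma$. Their cohomology can be studied before conjugation, where they
are not unitary and the Laplacian has a spectral gap. This leads to the next theorem.

\begin{theo}\label{theo-constr}
Let $X=\Gamma\bs G/K$ and assume that $\Gamma$ satisfies {\rm (C)}. Then there are
pairwise inequivalent irreducible unitary representations $\chi_m$, $m\ge1$, of
$\Gamma$ with the following properties.
\begin{enumerate}
\item Each $\chi_m$ is stably acyclic, and $\dim\chi_1$ is bounded in terms of $G$.
\item For every complex representation $\eta$ of $\Gamma$ there is $m_0$ such that
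$\eta\otimes\chi_m$ is stably acyclic for all $m\ge m_0$.
\end{enumerate}
\end{theo}

The ingredients are not new. The invariance of cohomology under $\Aut(\C)$ is a
standard tool for cohomological automorphic forms, see Clozel \cite{Cl} and Bergeron
and Clozel \cite{BC}. The vanishing theorem behind (1) is due to Borel and Wallach
\cite{BW}, and the estimate behind (2) is of the kind proved by Bismut, Ma and Zhang
\cite{BMZ} and by M\"uller and Pfaff \cite{MP}. What we add is the application to the
existence problem. Theorem \ref{theo-main} follows because, outside the list
\eqref{list}, a Hasse principle forces (C) on every cocompact lattice with $e(X)=0$.

For the spaces in \eqref{list}, condition (C) depends on the lattice. In the
arithmetic case it can be read off from the field of definition (see section
\ref{sec-arith} for the terminology).

\begin{cor}\label{cor-arith}
Let $\wt X$ be irreducible with $\delta(G)>0$. Assume that $\Gamma$ is arithmetic or
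quasi-arithmetic, and that its field of definition $k$ has more than one archimedean
place. Then $\pi_1(X)$ has a stably acyclic orthogonal representation of dimension
bounded in terms of $\wt X$. In particular, this holds for every closed arithmetic
hyperbolic manifold of odd dimension $d\ge5$ with $k\neq\Q$.
\end{cor}

For oriented hyperbolic $7$-manifolds, including those defined by triality, the
representation can be taken of dimension $35$.

In higher rank we can decide the existence of stably acyclic unitary representations
without any exceptions.

\begin{prop}\label{prop-sharp}
Let $X=\Gamma\bs G/K$, where $G$ has real rank at least $2$ and $\Gamma$ is
irreducible. Let $\bG$ be the absolutely simple group over a number field $k$ which
defines $\Gamma$. Then $\Gamma$ has a stably acyclic unitary representation if and only
if $e(X)=0$ and $\bG(k_w)$ is compact for some archimedean place $w$.
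\end{prop}

Next we turn to the torsion of the representations $\chi_m$. By \cite{MS}, the torsion
of an acyclic orthogonal representation can differ from $1$ only if $\delta(G)=1$. For
simple $G$, this means that $G$ is locally isomorphic to $\SL(3,\R)$ or to
$\SO_0(p,q)$ with $pq$ odd. In these cases we show that the torsion in Fried's formula,
and in its extension to higher rank, is indeed non-trivial.

\begin{theo}\label{theo-torsion}
Let $G$ be simple with $\delta(G)=1$, let $X=\Gamma\bs G/K$, and assume that $\Gamma$
satisfies {\rm (C)} with the automorphism $\sigma$. Then $T(X,\chi_m)$ is an algebraic
number for all $m$, and there is a constant $c\neq0$ such that
\begin{equation}\label{asymp}
\log\bigl|\sigma^{-1}\bigl(T(X,\chi_m)^4\bigr)\bigr|
=c\vol(X)\,m\dim\chi_m+O(\dim\chi_m)
\end{equation}
as $m\to\infty$. In particular, $T(X,\chi_m)\neq1$ for large $m$, and these torsions
take infinitely many values.
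\end{theo}

For hyperbolic manifolds, \eqref{fried} shows that the special values $R(0,\chi_m)$
are likewise algebraic and take infinitely many values.

We do not settle the existence question for all $X$. For irreducible $\wt X$, our
method gives nothing for the spaces \eqref{list} when $\Gamma$ is arithmetic over $\Q$
(over an imaginary quadratic field in the case of $\SL(n,\C)$), or when $\Gamma$ is a
non-arithmetic hyperbolic lattice which violates (C). Moreover, the representations
$\chi_m$ have infinite image, whereas those of \cite{FN} have finite image.

\section{Conjugation of flat bundles}\label{sec-conj}

In this section $X$ may be any closed connected smooth manifold. Put $\pi=\pi_1(X)$. Let
$\eta\colon\pi\to\GL(N,\C)$ be a representation and let $\sigma\in\Aut(\C)$. We define
\[
\eta^\sigma(\gamma):=\sigma(\eta(\gamma)),\qquad\gamma\in\pi,
\]
where $\sigma$ acts on each entry. The equivalence class of $\eta^\sigma$ depends only
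on that of $\eta$. The operation $\eta\mapsto\eta^\sigma$ is invertible, it preserves
irreducibility, and it commutes with tensor products, duals and restriction to
subgroups.

Choose a smooth triangulation $L$ of $X$ and let $\wt L$ be its lift to the universal
covering. The cohomology $H^\ast(X,F_\eta)$ is computed by the complex
\begin{equation}\label{cochain}
C^\ast(L,\eta)=\Hom_\pi\bigl(C_\ast(\wt L),\C^N\bigr),
\end{equation}
where $C_\ast(\wt L)$ is the integral chain complex.

\begin{lem}\label{lem-conj}
For all $p$ we have $\dim H^p(X,F_{\eta^\sigma})=\dim H^p(X,F_\eta)$. Hence $\eta$ is
stably acyclic if and only if $\eta^\sigma$ is stably acyclic.
\end{lem}
\begin{proof}
Applying $\sigma$ to the values of a cochain gives a $\sigma$-linear bijection
\begin{equation}\label{semilinear}
C^\ast(L,\eta)\longrightarrow C^\ast(L,\eta^\sigma)
\end{equation}
which commutes with the coboundary. It induces $\sigma$-linear bijections in
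cohomology, and these preserve dimensions. The same holds on every finite covering.
\end{proof}

The next lemma allows us to pass to a finite covering. For acyclic representations it
is also used in \cite{FN}.

\begin{lem}\label{lem-ind}
Let $\pi'\subset\pi$ be a subgroup of finite index and let $\chi'$ be a stably acyclic
unitary representation of $\pi'$. Then $\pi$ has a stably acyclic orthogonal
representation of real dimension $2[\pi:\pi']\dim\chi'$.
\end{lem}
\begin{proof}
Let $X'\to X$ be the covering associated to $\pi'$ and let $\chi$ be induced from
$\chi'$. Then $\chi$ is unitary and $F_\chi$ is the direct image of $F_{\chi'}$. Let
$X''\to X$ be a finite covering. The cohomology of $X''$ with coefficients in $F_\chi$
equals the cohomology of $X''\times_XX'$ with coefficients in the pull-back of
$F_{\chi'}$. Each component of this fibre product is a finite covering of $X'$, so the
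cohomology vanishes. The real representation underlying $\chi$ is orthogonal and has
the same cohomology groups.
\end{proof}

\section{Flat bundles defined by representations of $G$}\label{sec-rep}

We return to the notation of the introduction and assume that $X=\Gamma\bs G/K$. The
group $G$ is connected and semisimple, with trivial center and without compact factors.
Let $\theta$ be the Cartan involution associated to $K$, and let $\gf=\kf\oplus\pf$ be
the Cartan decomposition. For a representation $\tau$ of $G$ put
$\tau_\theta:=\tau\circ\theta$. We use the following vanishing theorem.

\begin{theo}[{\cite[Chap.\ VII, Theorem 6.7]{BW}}]\label{theo-bw}
Let $\tau$ be an irreducible complex representation of $G$ with
$\tau\not\cong\tau_\theta$. Then $\tau|_{\Gamma'}$ is acyclic for every torsion free
cocompact lattice $\Gamma'\subset G$.
\end{theo}

Let $G_0$ be a simple factor of $G$ with Lie algebra $\gf_0$, and let $\sfr$ be a
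simple ideal of $\gf_{0,\C}$. Let $H\subset\GL(\sfr)$ be the adjoint group of $\sfr$. We
fix a Chevalley basis of $\sfr$. Then $H$ becomes a split algebraic group over $\Q$, and
$\Aut(\C)$ acts on $H(\C)$. For every dominant weight $\lambda$ in the root lattice of
$\sfr$, the irreducible representation $V_\lambda$ of $H$ with highest weight $\lambda$
is defined over $\Q$. Put
\begin{equation}\label{def-tau}
j\colon G\to H(\C),\quad j(g):=\Ad(g)|_\sfr,\qquad\text{and}\qquad
\tau_\lambda:=V_\lambda\circ j.
\end{equation}
The complexified differential of $j$ is the projection $\gf_\C\to\sfr$. Thus
$\tau_\lambda$ is irreducible, and different weights give inequivalent representations.

\begin{lem}\label{lem-weight}
If $\delta(G_0)>0$, there is a dominant weight $\lambda$ in the root lattice of $\sfr$
such that $\tau_{m\lambda}\not\cong(\tau_{m\lambda})_\theta$ for all $m\ge1$.
\end{lem}
\begin{proof}
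Suppose first that $\gf_0$ has a complex structure. Then
$\gf_{0,\C}=\sfr\oplus\theta\sfr$, and $\sfr$ acts trivially in
$(\tau_{m\lambda})_\theta$. So any $\lambda\neq0$ will do.

Otherwise $\sfr=\gf_{0,\C}$. Since $\delta(G_0)>0$, the automorphism $\theta$ of $\sfr$
is outer \cite[Chap.\ IX, \S5]{He}. It therefore defines a non-trivial involution
$\varepsilon$ of the Dynkin diagram, and
$(\tau_\lambda)_\theta\cong\tau_{\varepsilon\lambda}$. Take a fundamental weight which
is moved by $\varepsilon$, and let $\lambda$ be a positive multiple of it which lies in
the root lattice.
\end{proof}

We fix such a $\lambda$, depending only on $G_0$ and $\sfr$, and write
$\tau(m):=\tau_{m\lambda}$. A conjugate of a unitary representation need not be unitary.
For this reason we have to allow an arbitrary twist in the next proposition. It can be
deduced from the spectral gap estimates of \cite{BMZ}; the untwisted case is also treated
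in \cite{MP}. We include a direct proof.

\begin{prop}\label{prop-gap}
For every complex representation $\eta$ of $\Gamma$ there is $m_0$ such that
$\eta\otimes\tau(m)|_\Gamma$ is stably acyclic for all $m\ge m_0$.
\end{prop}
\begin{proof}
We use the inner product on $\gf$ given by the Killing form and $\theta$, and the
corresponding metric on $X$. Put $\tau=\tau(m)$. Choose an inner product on the space $V$
of $\tau$ for which $\tau(\kf)$ is skew-adjoint and $\tau(\pf)$ is self-adjoint. By
\cite[Part I, \S3]{MM}, $F_\tau$ is the locally homogeneous bundle associated to
$\tau|_K$. Its flat connection is the sum of the canonical connection, which is unitary,
and of the $1$-form $Y\mapsto\tau(Y)$, $Y\in\pf$. Choose any Hermitian metric on $F_\eta$.
The flat connection of $F_\eta$ is then the sum of a unitary connection and of a $1$-form
$\omega$ with self-adjoint values.

Let $\nabla$ be the resulting unitary connection on
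$\Lambda^\ast T^\ast X\otimes F_\eta\otimes F_\tau$. Let $Y_1,\dots,Y_d$ be an
orthonormal basis of $\pf$, which we also regard as a local frame of $TX$. Denote by
$e_i$ and $\iota_i$ exterior and interior multiplication by $Y_i$, and put
$c_i=e_i-\iota_i$ and $\hat c_i=e_i+\iota_i$. Then
\begin{equation}\label{clifford}
c_i\hat c_l+\hat c_lc_i=0,\qquad \hat c_i\hat c_l+\hat c_l\hat c_i=2\delta_{il}.
\end{equation}
Let $D$ be the sum of the exterior derivative of the flat bundle $F_\eta\otimes F_\tau$
and of its formal adjoint. We have
\[
D=D_0+A+A_\eta,
\]
where
\[
D_0=\sum_ic_i\nabla_{Y_i},\qquad A=\sum_i\hat c_i\,\tau(Y_i),\qquad
A_\eta=\sum_i\hat c_i\,\omega(Y_i).
\]
All three operators are formally self-adjoint. The endomorphism $A$ comes from a
$K$-invariant endomorphism of $\Lambda^\ast\pf^\ast\otimes V$, so it is parallel. Together
with \eqref{clifford} this gives $D_0A+AD_0=0$. Hence
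$\|(D_0+A)\varphi\|^2=\|D_0\varphi\|^2+\|A\varphi\|^2$ for every smooth form $\varphi$,
and
\begin{equation}\label{estimate1}
\|D\varphi\|\ge\|A\varphi\|-C_\eta\|\varphi\|,
\end{equation}
where $C_\eta:=\sup_X\|A_\eta\|$ does not depend on $m$.

It remains to bound $A$ from below. Let $\Omega$ and $\Omega_K$ be the Casimir elements of
$G$ and $K$, both formed with the Killing form of $\gf$. Then
$\sum_iY_i^2=\Omega-\Omega_K$, and by \eqref{clifford}
\begin{equation}\label{square}
A^2=\tau(\Omega)-\tau(\Omega_K)+\sum_{i<l}\hat c_i\hat c_l\,\tau([Y_i,Y_l]).
\end{equation}
Let $\tf$ be a Cartan subalgebra of $\kf$. Its centralizer in $\gf$ is a $\theta$-stable
Cartan subalgebra $\hf=\tf\oplus\af$ with $\af\subset\pf$. Let $P$ be the set of extremal
weights of $\tau_\lambda$ with respect to $\hf_\C$. It is an orbit of the Weyl group, and
$\theta P$ is the corresponding orbit for $(\tau_\lambda)_\theta$. The two representations
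are inequivalent, so $\theta\nu\neq\nu$ for all $\nu\in P$. Since $\theta$ is an isometry,
\[
\kappa:=\max_{\nu\in P}\tfrac12|\nu+\theta\nu|<|\lambda|.
\]
Every weight of $\tau$ lies in the convex hull of $mP$. Its restriction to $\tf$ therefore
has norm at most $m\kappa$. In particular, this bound holds for the highest weight $\mu$ of
every $K$-type of $\tau$. Let $\rho_G$ and $\rho_K$ be the half-sums of positive roots of
$G$ and $K$. On the $K$-type $\mu$ we have
$\tau(\Omega_K)=|\mu|^2+2\langle\mu,\rho_K\rangle$. Thus
\[
\tau(\Omega_K)\le m^2\kappa^2+2m\kappa|\rho_K|,\qquad
\tau(\Omega)=|m\lambda+\rho_G|^2-|\rho_G|^2\ge m^2|\lambda|^2.
\]
Every $Z\in\kf$ is conjugate under $K$ to an element of $\tf$, so
$\|\tau(Z)\|\le m\kappa|Z|$. This applies to $Z=[Y_i,Y_l]$. By \eqref{square}, there is a
constant $C$, independent of $m$, such that
\begin{equation}\label{estimate2}
A^2\ge(|\lambda|^2-\kappa^2)m^2-Cm.
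\end{equation}
Choose $m_0$ such that the right hand side exceeds $C_\eta^2$ for $m\ge m_0$. Then $D$ is
injective by \eqref{estimate1}, and the cohomology vanishes by the Hodge theorem. If we pull
all metrics back to a finite covering, the constants in \eqref{estimate1} and
\eqref{estimate2} do not change. So the same $m_0$ works for all finite coverings.
\end{proof}

\section{Arithmetic lattices}\label{sec-arith}

Let $k$ be a number field with ring of integers $\cO_k$, and let $\bG$ be an absolutely
simple adjoint group over $k$. Let $S$ be the set of archimedean places $v$ for which
$\bG(k_v)$ is not compact. We call the other archimedean places {\it compact}. Suppose that
\begin{equation}\label{iso-arith}
G\cong\prod_{v\in S}\bG(k_v)^0.
\end{equation}
A lattice $\Gamma\subset G$ is {\it quasi-arithmetic}, with field of definition $k$, if under
such an isomorphism a subgroup of finite index of $\Gamma$ is contained in the diagonal image
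of $\bG(k)$. It is {\it arithmetic} if it is moreover commensurable with the image of
$\bG(\cO_k)$. By Margulis' theorem \cite[Chap.\ IX]{Ma}, every irreducible lattice is
arithmetic when $G$ has real rank at least $2$. By Godement's criterion, an arithmetic lattice
is cocompact if and only if $\bG$ is anisotropic over $k$ \cite[Chap.\ I, \S3.2]{Ma}.

\begin{lem}\label{lem-place}
Let $\Gamma$ be quasi-arithmetic. If $\delta(G)>0$ and $k$ has a compact place, then $\Gamma$
satisfies {\rm (C)}.
\end{lem}
\begin{proof}
A representation which is bounded on a subgroup of finite index is bounded. So we may assume
that $\Gamma\subset\bG(k)$. Since $\delta$ is additive, there is $v\in S$ such that
$G_0:=\bG(k_v)^0$ has $\delta(G_0)>0$. Let $\phi,\phi'\colon k\to\C$ be embeddings which
induce $v$ and a compact place $w$, respectively. Then
$\sfr:=\Lie(\bG)\otimes_{k,\phi}\C$ is a simple ideal of $\gf_{0,\C}$. With respect to a
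$k$-basis of $\Lie(\bG)$ we have $\Ad_\sfr(\gamma)=\phi(\Ad\gamma)$. Extend
$\phi'\circ\phi^{-1}$ to an automorphism $\sigma$ of $\C$. Then
$(\Ad_\sfr)^\sigma(\gamma)=\phi'(\Ad\gamma)$ lies in the compact group $\Ad\bG(k_w)$.
\end{proof}

For most groups, a cocompact arithmetic lattice automatically has a compact place.

\begin{prop}\label{prop-hasse}
Assume that $\bG$ is anisotropic over $k$ and is not of type $A$. Assume further that there is
no real place $v$ for which $\bG(k_v)$ is locally isomorphic to $\SO(2n-1,1)$ or to
$E_{6(-26)}$. Then $k$ has a compact place.
\end{prop}
\begin{proof}
Suppose that there is no compact place. We choose a vertex $\alpha$ of the Dynkin diagram of
$\bG$ as follows, in the numbering of Bourbaki:
\[
\begin{array}{c|cccccccc}
\text{type}&B_n\ (n\ge2)&C_n\ (n\ge3)&D_n\ (n\ge4)&E_6&E_7&E_8&F_4&G_2\\ \hline
\alpha&\alpha_1&\alpha_2&\alpha_2&\alpha_2&\alpha_1&\alpha_8&\alpha_4&\alpha_1
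\end{array}
\]
In each case $\alpha$ is fixed by all automorphisms of the diagram. Therefore the variety
$\mathcal P$ of maximal parabolic subgroups of type $\alpha$ is defined over $k$. It has a
$k_v$-point if and only if $\alpha$ is distinguished in the Tits index of $\bG$ over $k_v$. We
check that this is so at every place, using the tables in \cite{Ti}. At complex places, and
more generally when $\bG$ is quasi-split over $k_v$, all vertices are distinguished.

In type $B_n$, the group belongs to a quadratic form in $2n+1\ge5$ variables, and $\alpha_1$ is
distinguished when the form is isotropic. This is true at all finite places, and at all real
places since none of them is compact.

In type $C_n$, a non-split form belongs to a Hermitian form of rank $n$ over a quaternion
division algebra, and $\alpha_2$ is distinguished when this form is isotropic. Again this holds
at all finite places and at all non-compact real places.

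In type $D_n$, the trialitarian forms over a $p$-adic field are quasi-split. The other local
forms belong to quadratic forms in $2n$ variables, or to skew-Hermitian forms of rank $n$ over a
quaternion division algebra. The vertex $\alpha_2$ is distinguished if the quadratic form has
Witt index at least $2$, or if the skew-Hermitian form is isotropic. As $n\ge4$, both conditions
are automatic over $p$-adic fields, and the second is automatic over $\R$. The first holds at the
real places because the signatures $(2n,0)$ and $(2n-1,1)$ have been excluded.

For the exceptional types, the local forms which are neither quasi-split nor compact real forms
have the following distinguished vertices:
\[
\begin{array}{l|l}
E_6,\ p\text{-adic}&\alpha_2,\alpha_4\\
E_{6(-14)}&\alpha_1,\alpha_2,\alpha_6\\
E_{6(-26)}&\alpha_1,\alpha_6\\
E_7,\ p\text{-adic, and }E_{7(-5)}&\alpha_1,\alpha_3,\alpha_4,\alpha_6\\
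E_{7(-25)}&\alpha_1,\alpha_6,\alpha_7\\
E_{8(-24)}&\alpha_1,\alpha_6,\alpha_7,\alpha_8\\
F_{4(-20)}&\alpha_4
\end{array}
\]
The chosen vertex occurs in every row except that of $E_{6(-26)}$, which has been excluded.

Thus $\mathcal P(k_v)\neq\emptyset$ for all $v$. By a theorem of Harder
\cite[Satz 4.3.3]{Ha}, a variety of parabolic subgroups of a semisimple group over a number
field has a rational point as soon as it has a point over every completion. Hence $\bG$ has a
proper parabolic $k$-subgroup. This is impossible, since $\bG$ is anisotropic.
\end{proof}

\section{Proof of the main theorem}\label{sec-proof}

We begin with the construction of the representations.

\begin{proof}[Proof of Theorem \ref{theo-constr}]
Let $G_0$, $\sfr$ and $\sigma$ be as in (C), and let $\lambda$ and $\tau(m)$ be as in section
\ref{sec-rep}. We define
\begin{equation}\label{def-chi}
\chi_m:=\bigl(\tau(m)|_\Gamma\bigr)^\sigma.
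\end{equation}
Since $H$ and $V_{m\lambda}$ are defined over $\Q$, we have
\[
\chi_m(\gamma)=V_{m\lambda}\bigl(\sigma(j(\gamma))\bigr),\qquad\gamma\in\Gamma.
\]
By (C), the subgroup $\sigma(j(\Gamma))$ of $H(\C)$ is bounded. Its closure $U$ is a compact
group. Averaging over $U$ gives an inner product on $V_{m\lambda}$ for which $\chi_m$ is
unitary.

By Borel's density theorem \cite[Chap.\ V]{Ra}, the representations $\tau(m)|_\Gamma$ are
irreducible and pairwise inequivalent. Hence so are the $\chi_m$. By Lemma \ref{lem-weight} and
Theorem \ref{theo-bw}, $\tau(m)|_\Gamma$ is stably acyclic, and by Lemma \ref{lem-conj} the same
is true for $\chi_m$. The dimension of $\chi_1$ is that of $V_\lambda$, and there are only
finitely many choices for $\sfr$. This proves (1).

For (2), we note that
\[
\eta\otimes\chi_m=\bigl(\eta^{\sigma^{-1}}\otimes\tau(m)|_\Gamma\bigr)^\sigma.
\]
Now apply Proposition \ref{prop-gap} to $\eta^{\sigma^{-1}}$, and then Lemma \ref{lem-conj}.
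\end{proof}

\begin{proof}[Proof of Theorem \ref{theo-main}]
The condition $e(X)=0$ is necessary by \eqref{euler}. Assume that it holds. Then $G$ has a simple
factor $G_0$ with $\delta(G_0)>0$. By the classification \cite[Chap.\ X]{He}, the simple groups of
positive fundamental rank are, up to local isomorphism, the complex simple groups and
\[
\SL(n,\R)\ (n\ge3),\quad\SU^\ast(2n)\ (n\ge2),\quad\SO_0(p,q)\ (pq\text{ odd}),\quad
E_{6(6)},\quad E_{6(-26)}.
\]
The spaces \eqref{list} are excluded, and $\SO_0(3,3)$ is locally isomorphic to $\SL(4,\R)$. So
$G_0$ is locally isomorphic to a complex group not of type $A$, to $E_{6(6)}$, or to $\SO_0(p,q)$
with $p\ge5$ and $q\ge3$. In each case $G_0$ is not of type $A$ and has real rank at least $2$.

By \cite[Theorem 5.22]{Ra}, there is a decomposition $G=G'\times G''$ with $G_0\subset G'$, and a
subgroup $\Gamma'\times\Gamma''$ of finite index in $\Gamma$, such that $\Gamma'$ is an irreducible
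cocompact lattice in $G'$ and $\Gamma''\subset G''$. By Margulis' theorem, $\Gamma'$ is arithmetic.
Let it be defined by the group $\bG$ over $k$. Then $\bG$ is anisotropic, and it is not of type $A$
because $G_0$ is one of the factors in \eqref{iso-arith}. Every non-compact group $\bG(k_v)^0$ with
$v$ archimedean is a factor of $G$. So none of them is locally isomorphic to $\SO(2n-1,1)$ or to
$E_{6(-26)}$.

By Proposition \ref{prop-hasse}, $k$ has a compact place, and by Lemma \ref{lem-place}, $\Gamma'$
satisfies (C). The group $\Gamma''$ acts trivially on the corresponding ideal $\sfr$. Hence
$\Gamma'\times\Gamma''$ satisfies (C), and so does $\Gamma$. Finally we apply Lemma \ref{lem-ind} to
$\Gamma\subset\pi_1(X)$ and to the representation $\chi_1$ of Theorem \ref{theo-constr}. The index
$[\pi_1(X):\Gamma]$ is at most the number of components of the isometry group of $\wt X$. This gives
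the bound on the dimension.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-arith}]
Since $G$ is simple, the set $S$ in \eqref{iso-arith} has one element. Every other archimedean place
is compact. The first statement follows from Lemma \ref{lem-place}, Theorem \ref{theo-constr} and Lemma
\ref{lem-ind}. For $\wt X=\bH^d$ with $d\ge5$, the place in $S$ is real. So $k$ has a second
archimedean place unless $k=\Q$.
\end{proof}

For $\wt X=\bH^7$ we have $H(\C)=\PSO(8,\C)$, and $\theta$ is conjugation by a reflection. It
interchanges the two $35$-dimensional summands of $\Lambda^4\C^8$. We may take $V_\lambda$ to be one of
them. The group $U$ is conjugate to a subgroup of $\PSO(8)$, which preserves the real self-dual and
anti-self-dual $4$-forms. Hence $\chi_1$ is the complexification of an orthogonal representation of
dimension $35$, as claimed in the introduction.

\begin{proof}[Proof of Proposition \ref{prop-sharp}]
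The conditions are sufficient by Lemma \ref{lem-place} and Theorem \ref{theo-constr}, and $e(X)=0$ is
necessary by \eqref{euler}. Suppose that $k$ has no compact place, and let $\chi$ be a unitary
representation of $\Gamma$. Let $\wt\bG$ be the simply connected covering of $\bG$ and put
$\wt G:=\wt\bG(k\otimes_\Q\R)$. This is a connected semisimple Lie group without compact factors. Choose
an arithmetic subgroup $\Lambda\subset\wt\bG(k)$ which maps onto a subgroup of finite index of $\Gamma$.
It is a cocompact lattice in $\wt G$.

By superrigidity \cite[Chap.\ VIII, Theorem B]{Ma}, every complex representation of $\Lambda$ agrees on a
subgroup of finite index with a continuous representation of $\wt G$. Let $\psi$ be the representation of
$\wt G$ obtained in this way from $\chi$. It is bounded on a cocompact lattice, and hence bounded. Since
$\wt G$ has no compact factor, $\psi$ is trivial. Thus $\chi$ is trivial on a subgroup of finite index. On
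the corresponding covering $H^0$ does not vanish, so $\chi$ is not stably acyclic.
\end{proof}

The last proof shows that for an irreducible lattice of higher rank without a compact place, every unitary
representation has finite image. So the cases of higher rank which remain open cannot be reached by the
present construction.

\section{Analytic torsion}\label{sec-torsion}

In this section $G$ is simple with $\delta(G)=1$, and $X=\Gamma\bs G/K$. Then $X$ is oriented and $d$ is odd.
The number $T(X,\chi)$ is an absolute value, so its behaviour under $\Aut(\C)$ is not directly visible. We
therefore work with the complex-valued Reidemeister torsion, see \cite{Mi} and \cite[Sect.\ 6.1]{Mu3}.

Let $\eta\colon\Gamma\to\SL(N,\C)$ be acyclic. The standard basis of $\C^N$ and a choice of lifts of the
simplices give a basis $u_p$ of $C^p(L,\eta)$. Choose a family $b_p$ in $C^p(L,\eta)$ whose coboundary
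$\partial b_p$ is a basis of the space of coboundaries in degree $p+1$. Then $(\partial b_{p-1},b_p)$ is
another basis of $C^p(L,\eta)$. Let $M_p$ be the matrix which expresses it in terms of $u_p$, and put
\begin{equation}\label{def-t}
t(\eta):=\prod_{p=0}^d(\det M_p)^{2(-1)^{p+1}}\in\C^\ast.
\end{equation}
This is the square of the complex Reidemeister torsion. Since $\det\eta=1$ and $e(X)=0$, it is independent of
all choices and depends only on the equivalence class of $\eta$. The map \eqref{semilinear} carries admissible
choices for $\eta$ to admissible choices for $\eta^\sigma$, and it replaces $M_p$ by $\sigma(M_p)$. Hence
\begin{equation}\label{t-conj}
t(\eta^\sigma)=\sigma(t(\eta)),\qquad\sigma\in\Aut(\C).
\end{equation}
If $\eta$ has algebraic entries, then the $b_p$ can be chosen with algebraic coordinates, and $t(\eta)$ is
algebraic.

Define $T(X,\eta)$ by \eqref{def-tor}, using any Hermitian metric on $F_\eta$. By the theorem of Cheeger
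\cite{Ch} and M\"uller \cite{Mu1}, and its extension to unimodular representations \cite{Mu2}, this number does
not depend on the metrics and
\begin{equation}\label{cm}
|t(\eta)|=T(X,\eta)^2.
\end{equation}
Let $\eta^\ast$ be the dual representation, with the dual metric. The Hodge star operator gives
$\zeta_p(s;\eta^\ast)=\zeta_{d-p}(s;\eta)$. Since $\sum_p(-1)^p\zeta_p(s;\eta)=0$ and $d$ is odd, it follows that
\begin{equation}\label{dual}
T(X,\eta^\ast)=T(X,\eta).
\end{equation}
Finally we need the theorem of M\"uller and Pfaff \cite[\S1]{MP}; see also \cite{BMZ}. If $\delta(G)=1$ and
$\tau_\lambda\not\cong(\tau_\lambda)_\theta$, there is a constant $c_0\neq0$, depending only on $\wt X$ and
$\lambda$, such that
\begin{equation}\label{mp}
\log T(X,\tau(m))=c_0\vol(X)\,m\dim\tau(m)+O(\dim\tau(m))
\end{equation}
as $m\to\infty$.

\begin{proof}[Proof of Theorem \ref{theo-torsion}]
Since $H$ is semisimple, $\tau(m)$ and $\chi_m$ have determinant one. As $\chi_m$ is unitary, its complex
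conjugate is equivalent to $\chi_m^\ast=(\tau(m)^\ast|_\Gamma)^\sigma$. We apply \eqref{t-conj}, first to complex
conjugation and then to $\sigma$. Together with \eqref{cm} this gives
\begin{equation}\label{key}
T(X,\chi_m)^4=t(\chi_m)\,\overline{t(\chi_m)}=t(\chi_m)\,t(\chi_m^\ast)
=\sigma\bigl(t(\tau(m))\,t(\tau(m)^\ast)\bigr).
\end{equation}
By \eqref{cm} and \eqref{dual} we obtain
\[
\bigl|\sigma^{-1}\bigl(T(X,\chi_m)^4\bigr)\bigr|=T(X,\tau(m))^4.
\]
Now \eqref{asymp} follows from \eqref{mp}, with $c=4c_0$. The absolute value of the right hand side of
\eqref{asymp} tends to infinity. So each number occurs only finitely often in the sequence $T(X,\chi_m)$.

It remains to prove algebraicity. The group $G$ is simple and not locally isomorphic to $\SL(2,\R)$. By Weil's
rigidity theorem, $H^1(\Gamma,\gf)=0$ \cite[Chap.\ VII]{Ra}, and hence $H^1(\Gamma,\sfr)=0$. By \cite{We}, the
$H(\C)$-conjugacy class of $j|_\Gamma$ is therefore open in $\Hom(\Gamma,H(\C))$. This variety is defined over
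$\Q$, so its algebraic points are dense. It follows that $j|_\Gamma$ is conjugate to a homomorphism into
$H(\overline\Q)$. Thus $\tau(m)|_\Gamma$ and its dual are equivalent to representations with algebraic entries.
By \eqref{key}, $T(X,\chi_m)$ is algebraic.
\end{proof}

\end{document}
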